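\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Sharp weight bounds for permutation orbifolds of vertex algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V\neq\CC$ be a simple, strongly finitely generated vertex operator algebra of CFT type. We bound the weights of strong generators of $(V^{\otimes n})^G$ for every $n$ and every $G\subset S_n$. The largest weight needed, maximized over $G$, has exact order $n\log^2 n$ when $V$ is $C_2$-cofinite, and exact order $n^2$ when it is not. For $G=S_n$ it lies between constant multiples of $n$ and $n\log^2 n$ in both cases. In the $C_2$-cofinite case we obtain the same upper bound for the top weight of Zhu's $C_2$-algebra of the orbifold.
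\end{abstract}

\maketitle

\section{Introduction}

Given a vertex algebra $V$, write $V(n)=V^{\otimes n}$. A permutation group $G\subset S_n$ acts on the tensor factors, and the fixed points $V(n)^G$ form the corresponding permutation orbifold. Let $\beta(V(n)^G)$ be the least $b$ such that vectors of weight at most $b$ strongly generate it. The classical counterpart of this number is well understood. Polynomial invariants of $S_n$ are generated in degrees at most $n$ \cite{W}. Those of any permutation group are generated in degrees at most $\max(n,\binom n2)$, by a theorem of G\"obel \cite{G}. Neither result bounds $\beta(V(n)^G)$, because classical invariant theory limits the number of factors in a generator but not the number of derivatives. Milas, Penn and Shao \cite{MPS} drew attention to the problem of finding strong generators of $V(n)^{S_n}$, and solved it for the Heisenberg algebra and $n=3$.

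Permutation orbifolds were first studied in conformal field theory \cite{KS,BHS,B}, and their twisted sectors were constructed in \cite{BDM}. Explicit generators have been found for small $n$: see \cite{DN,MPS} for the Heisenberg algebra and \cite{MPSa,MPSb} for the Virasoro algebra. Linshaw proved strong finite generation for orbifolds of Heisenberg and generic affine vertex algebras \cite{L1,L2}. Descent of $C_2$-cofiniteness is due to Abe for $V(2)^{S_2}$ \cite{A} and to Miyamoto for solvable groups \cite{M}. Gu and Sun \cite{GS} treated $n\le5$ and reduced the case of general $n$ to a Virasoro relation. The strongest general result is that of Riesen \cite{R}: strong finite generation and $C_2$-cofiniteness pass from a simple vertex algebra to its fixed points under any finite group. His weight bound comes from a support argument that uses a number of auxiliary fields quadratic in $|G|$, which here may be $n!$.

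This paper determines how the weights grow with $n$. Our results hold for every simple, strongly finitely generated $V\ne\CC$ of CFT type. They also hold for every strongly finitely generated vertex operator algebra of CFT type with nonzero central charge, simple or not. Below, $C$ depends only on $V$. There are three main results.

The first concerns $C_2$-cofinite algebras, such as lattice algebras, Virasoro minimal models and the moonshine module. Theorem \ref{thm-lisse} shows that for every $G\subset S_n$, Zhu's $C_2$-algebra of $V(n)^G$ vanishes above weight $Cn\log^2n$. Hence $\beta(V(n)^G)\le Cn\log^2 n$. The alternating group attains this order for every such $V$.

The second concerns the problem raised in \cite{MPS}. Without any cofiniteness assumption, Theorem \ref{thm-sym} gives
$$C^{-1}n\le\beta(V(n)^{S_n})\le Cn\log^2n .$$
Thus the growth exponent is $1$, as in Weyl's theorem. We do not determine whether the logarithms are needed here.

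The third is a G\"obel theorem for vertex algebras. Theorem \ref{thm-all} gives $\beta(V(n)^G)\le Cn^2$ for all $G$, and this order is attained whenever $V$ is not $C_2$-cofinite. Together with the first result, it yields
$$\max_{G\subset S_n}\beta(V(n)^G)\asymp\begin{cases} n\log^2n&\text{if $V$ is $C_2$-cofinite},\\ n^2&\text{otherwise.}\end{cases}$$

The proofs are analytic. A generator of weight $w$ gives a linear functional whose correlation functions are homogeneous, so stretching a configuration of points multiplies them by a factor exponential in $w$. We cut a stretched configuration into invariant pieces and use the maximum principle to fold the pieces on top of each other. The cost of doing so is small compared with that factor when $w$ is large. Two ingredients come from \cite{R}: translating a group of insertions that has been made invariant, and inserting auxiliary pairs that contract to the vacuum. The folding argument and the accompanying estimates are what give control in terms of $n$.

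Section 2 fixes notation, and Section 3 shows one fold in the simplest example. Sections 4 and 5 contain the analysis. The three theorems are proved in Sections 6, 7 and 8.

\section{The $S_n$-orbifold of a vertex algebra}

Let $V=\bigoplus_{h\ge0}V_h$ be a graded vertex algebra over $\CC$ with $V_0=\CC\vac$. Put $V_+=\bigoplus_{h>0}V_h$, and let $T$ be the translation operator. We index modes by
$$Y(a,z)=\sum_{j\in\ZZ}a[j]z^j ,$$
so that $a[j]=a_{-j-1}$ raises weights by $\wt a+j$. \emph{Throughout the paper we assume:}
\begin{enumerate}
\item[(H1)] $V$ is strongly generated by a finite set $\cA\subset V_+$ of homogeneous vectors.
\item[(H2)] $V_+$ is not an ideal of $V$.
\end{enumerate}
Condition (H2) holds if $V\neq\CC$ is simple, or if $V$ has a conformal vector of nonzero central charge. It provides homogeneous $e,f\in V_+$ with
\begin{equation}\label{ef}
f[-q]e=\vac,\qquad q=\wt e+\wt f .
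\end{equation}
We enlarge $\cA$ so that it contains $e$ and $f$, and we let $\gamma$ be the largest weight in $\cA$. The letter $C$ denotes positive constants that depend only on these data and may change from line to line.

Let $n\ge2$, $W=V(n)$ and $U=W^{S_n}$. For $v\in V$, write $v^i$ for its copy in the $i$-th factor, and put $\tr v=\sum_iv^i$.

A \emph{letter} is a mode $a^i[j]$ with $a\in\cA$. Its \emph{mass} is $\wt a$ and its \emph{depth} is $j$. It is a \emph{creation letter} if $j\geq0$, and an \emph{annihilation letter} otherwise. A \emph{word} is a finite sequence of creation letters, in any order, and its mass is the sum of their masses. We use the same symbol for a word and for the vector obtained by applying it to $\vac$. Words span $W$, and the mass of a word is at most its weight. The same terms apply to $V$ itself.

We use two standard formulas. The commutator formula reads
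\begin{equation}\label{comm}
\big[a[j],b[l]\big]=\sum_{i\ge0}\binom{-j-1}{i}\big(a[-i-1]b\big)[j+l+i+1].
\end{equation}
The modes of a word $X=a_1[j_1]\cdots a_p[j_p]$ are
\begin{equation}\label{modes}
X[j]=\sum_{\sum(m_i-j_i)=j}\binom{m_1}{j_1}\cdots\binom{m_p}{j_p}\,{:}\,a_1[m_1]\cdots a_p[m_p]\,{:}\;,
\end{equation}
where the $m_i$ are integers and the colons move annihilation letters to the right, reversing their order.

\subsection{Functionals}
For a graded vertex algebra $\mathcal V$ with $\mathcal V_0=\CC\vac$, put
$$C_2(\mathcal V)=\mathrm{span}\{u[j]v: j\ge1\}\ \subset\ C_1(\mathcal V)=T\mathcal V+\mathrm{span}\{u[0]v:u,v\in \mathcal V_+\}.$$
A homogeneous subset of $\mathcal V_+$ strongly generates $\mathcal V$ if and only if it spans $\mathcal V_+/C_1(\mathcal V)$ \cite{KL}. Zhu's $C_2$-algebra is $R_{\mathcal V}=\mathcal V/C_2(\mathcal V)$.

Let $G\subset S_n$, and suppose that $R_{W^G}$ is nonzero in a weight $w>0$. Compose a nonzero functional on that weight space with averaging over $G$. This gives a nonzero $G$-invariant $\xi\in W_w^*$, extended by zero to the other weights, such that
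\begin{equation}\label{c2}
\xi(u[j]v)=0\qquad(u\in U,\ v\in W,\ j\ge1).
\end{equation}
If $W^G$ needs a strong generator of weight $w$, we can arrange in addition that
\begin{equation}\label{c1}
\xi(u[0]v)=0\qquad(u\in U_+,\ v\in W_+).
\end{equation}
Our task is to bound the weight of such a functional.

\subsection{Correlation functions}
For $\eta\in W_h^*$ and homogeneous $v_i\in W$, let $\langle v_1(z_1)\cdots v_p(z_p)\rangle_\eta$ be the rational function with expansion $\eta(Y(v_1,z_1)\cdots Y(v_p,z_p)\vac)$; see \cite{FHL}. It does not depend on the order of the insertions and is homogeneous of degree $h-\sum\wt v_i$. Its only poles are along $z_i=z_j$, and they have order at most $\wt v_i+\wt v_j$. As a function of $\zeta$, the correlator $\langle a(\zeta)v_1(z_1)\cdots v_p(z_p)\rangle_\eta$ has Laurent expansions
\begin{equation}\label{ward}
\sum_l(\zeta-z_i)^l\langle\cdots(a[l]v_i)(z_i)\cdots\rangle_\eta\ \text{ at }z_i,\qquad
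\sum_l\zeta^l\langle v_1(z_1)\cdots v_p(z_p)\rangle_{\eta\circ a[l]}\ \text{ at }\infty .
\end{equation}

\begin{lem}\label{bounded}
If $\xi$ satisfies \eqref{c2} and the $z_i$ are distinct, then
$$\sum_{\sigma\in S_n}\Big\langle\prod_{i\le p}(\sigma v_i)(z_i+t)\prod_{i>p}v_i(z_i)\Big\rangle_\xi$$
is bounded as $t\to\infty$.
\end{lem}
\begin{proof}
Let $u_h$ be the weight $h$ component of $\sum_\sigma\sigma\prod_{i\le p}Y(v_i,z_i)\vac$, and let $v'_{h'}$ be the weight $h'$ component of $\prod_{i>p}Y(v_i,z_i)\vac$. Both are evaluated as rational functions of the $z_i$. By associativity, the expansion of our function at $t=\infty$ is $\sum_{h,h'}\xi(Y(u_h,t)v'_{h'})$. Since $u_h\in U$, it contains no positive power of $t$.
\end{proof}

\begin{lem}\label{growth}
For $h,n,r\ge1$ we have $\dim V(n)_{\le h}\le e^{C\sqrt{nh}}$ and $\dim V_{\le qr^2}\ge2^r$.
\end{lem}
\begin{proof}
By \eqref{comm}, \eqref{modes} and induction on mass, words with their letters in a fixed order span $V$. Hence $\sum_h\dim V_h\,e^{-th}\le\prod_{j\geq1}(1-e^{-tj})^{-|\cA|}\le e^{C/t}$ for $t>0$. So $\dim V(n)_{\le h}\le e^{th+Cn/t}$, and we take $t=\sqrt{n/h}$.

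For the second bound, fix distinct $x_1,\dots,x_r\in\CC$. We claim that the $2^r$ series $\prod_{p\in I}Y(e,x_p)\vac$, $I\subset\{1,\dots,r\}$, have linearly independent projections to $V_{\le qr^2}$. Suppose that a nontrivial combination with coefficients $c_I$ projects to zero, and choose $I$ maximal with $c_I\ne0$. Let $\varepsilon\in V_0^*$ be dual to $\vac$. The rational function
$$\sum_{I'}c_{I'}\Big\langle\prod_{p\in I}f(t+x_p)\prod_{p\in I'}e(x_p)\Big\rangle_\varepsilon$$
has at most $qr^2$ poles, counted with multiplicity, and is $O(t^{-qr^2-1})$ at infinity. So it vanishes. But by \eqref{ef}, the coefficient of $t^{-q|I|}$ in its expansion at $t=0$ is $c_I$.
\end{proof}

\section{Warmup: $\cH(2)^{S_2}$}

This section is only an illustration. Let $\cH=M(1)$ be the rank one Heisenberg algebra, generated by $b$ with $b(z)b(0)\sim z^{-2}$. Then $\cH(2)^{S_2}\cong\cH\otimes M(1)^+$. Let $\xi$ be a functional of weight $w$ that vanishes on $C_2(M(1)^+)$. As in Lemma \ref{bounded}, the function $\langle b(0)b(1)b(t)b(t+1)\rangle_\xi$ is bounded at $t=\infty$. Therefore
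$$H(t)=t^4(t^2-1)^2\langle b(0)b(1)b(t)b(t+1)\rangle_\xi$$
is a polynomial of degree at most $8$. At $t=1$ the two middle insertions contract to the vacuum, so
$$H(1)=4\langle b(0)b(2)\rangle_\xi=2^w\langle b(0)b(1)\rangle_\xi .$$
The maximum principle now gives, for $0<\delta<1$,
$$2^w|\langle b(0)b(1)\rangle_\xi|\le\delta^{-8}\max_{|t|=\delta}|H(t)| .$$
On the right, all four points are close to the interval $[0,1]$. We have folded $[0,2]$ onto $[0,1]$ at the price of two extra insertions and a factor independent of $w$. If $\xi$ is not much larger on four insertions than on two, then $w$ is bounded. The next section supplies norms that make such comparisons precise.

\section{Norms}

Let $\Lambda,\Theta\ge1$. A \emph{gauge} of type $(\Lambda,\Theta)$ is a positive function $s$ on words that is unchanged by rearranging letters and satisfies
$$\Lambda^{\mass x}\le s(xX)/s(X)\le\Theta\Lambda^{\mass x}$$
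for every creation letter $x$ and every word $X$. For homogeneous $v\in W$ and $\eta\in W_h^*$, put
$$\|v\|=\min\Big\{\sum|c_X|s(X):v=\sum c_XX\Big\},\qquad \|\eta\|=\max_{\wt X=h}\frac{|\eta(X)|}{s(X)} .$$
Then $|\eta(v)|\le\|\eta\|\,\|v\|$. A word attaining the maximum is \emph{extremal} for $\eta$. The \emph{plain gauge} is $s(X)=\Lambda^{\mass X}$, which has $\Theta=1$. The first lemma says that contractions are small when $\Lambda$ is large.

\begin{lem}\label{contract}
There is a constant $A\ge1$, independent of $n$, with the following property. Let $N\ge2$, and let $s$ be a gauge with $\epsilon:=(N\Theta)^A/\Lambda\le1$.

(i) If $x$ is an annihilation letter and $\wt v+\mass x\le N$, then $\|xv\|\le\epsilon\Lambda^{\mass x}\|v\|$.

(ii) If $X'$ is a rearrangement of a word $X$ of weight at most $N$, then $\|X-X'\|\le\epsilon s(X)$.
\end{lem}
\begin{proof}
We prove (i) for all gauges of the given type at once, by induction on $\kappa=\wt v+\mass x$.

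Let $P,X$ be words, $y$ a creation letter and $x$ a letter of depth at least $-N$. Assume that $\wt(PyX)+\mass x\le\kappa$, and that $PxyX$ lies in a weight space of weight at most $N$. We claim that
\begin{equation}\label{onecomm}
\|P[x,y]X\|\le(N\Theta)^{A_0}\Lambda^{\mass x-1}s(PyX),
\end{equation}
where $A_0$ depends only on $V$.

Letters in different tensor factors commute. For $a,b\in\cA$ and $i\geq0$, the vector $a[-i-1]b$ is a fixed combination of words of mass less than $\wt a+\wt b$. So by \eqref{comm} and \eqref{modes}, $[x,y]$ is a sum of normally ordered products of fewer than $2\gamma$ letters, of total mass less than $\mass x+\mass y$. In a product that does not kill $X$, all depths lie in $[-N,N]$. Hence the number of such products and their coefficients are bounded by a fixed power of $N$.

In each product the annihilation letters act first, and each raises the weight by less than its mass. The induction hypothesis therefore applies to each of them, for the gauge $X''\mapsto s(PX'')$. Thus every letter $x'$ of the product multiplies the norm by at most $\Theta\Lambda^{\mass x'}$. This gives \eqref{onecomm}.

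Take $A=A_0+2$. For (i) we may assume that $v$ is a word and that $x$ has depth at least $-N$. Commuting $x$ to the vacuum produces at most $N$ terms of the form \eqref{onecomm}. For (ii), use \eqref{onecomm} for each of at most $N^2$ adjacent transpositions.
\end{proof}

In the next two lemmas, $N\ge2$ and $s$ is the plain gauge with
\begin{equation}\label{Lambda}
\Lambda\ge N^{A+\gamma+2},\qquad\text{so that}\quad\epsilon\le N^{-\gamma-2}.
\end{equation}

\begin{lem}\label{correlator}
Let $v_1,\dots,v_p$ be words of total weight at most $N$, with $p\le N$. Suppose that the discs $|z-z_i|<r_i$ are disjoint and contained in $|z|<R$, and that $r_i\ge R/N$. Then for every $h$ and every $\eta\in W_h^*$,
$$|\langle v_1(z_1)\cdots v_p(z_p)\rangle_\eta|\le\|\eta\|R^h\prod_i(2/r_i)^{\wt v_i}s(v_i).$$
\end{lem}
\begin{proof}
We use induction on the total weight. The statement is clear if all words are empty. Otherwise, say $v_1=a[j]v_1'$, and put $d=\wt a$. The rational function $\langle a(\zeta)v_1'(z_1)v_2(z_2)\cdots\rangle_\eta$ is the sum of its polynomial part and its principal parts, which are given by \eqref{ward}. Taking the coefficient of $(\zeta-z_1)^j$, we get
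\begin{align*}
\langle v_1(z_1)\cdots\rangle_\eta={}&\sum_{l\ge j}\binom ljz_1^{l-j}\langle v_1'(z_1)\cdots\rangle_{\eta\circ a[l]}\\
&+\sum_{i>1}\sum_{l\ge0}\binom{-l-1}{j}(z_1-z_i)^{-l-j-1}\langle v_1'(z_1)\cdots(a[-l-1]v_i)(z_i)\cdots\rangle_\eta .
\end{align*}
We apply the induction hypothesis to each term and divide by the asserted bound.

The functional $\eta\circ a[l]$ has weight $h-d-l$ and norm at most $\Lambda^d\|\eta\|$. So the first sum contributes at most
$$\sum_{l\ge j}\binom lj|z_1|^{l-j}R^{-d-l}\Big(\frac{r_1}2\Big)^{d+j}=\Big(\frac{r_1}2\Big)^{d+j}\frac{R^{1-d}}{(R-|z_1|)^{j+1}}\le\frac12 .$$
For $i>1$, put $x=r_1/(2|z_1-z_i|)$ and $y=r_i/(2|z_1-z_i|)$, so that $x+y\le\frac12$. By Lemma \ref{contract}(i), the terms with this $i$ contribute at most
$$\epsilon\Big(\frac{r_1}{r_i}\Big)^d\sum_{l\ge0}\binom{j+l}{j}x^jy^{l+1}\le\epsilon N^\gamma\frac{x^jy}{(1-y)^{j+1}}\le N^{-2}.$$
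The total is at most $\frac12+N^{-1}\le1$.
\end{proof}

The next lemma spreads a word over two points and halves its total depth.

\begin{lem}\label{twopoint}
Let $\eta\in W_w^*$ with $w\le N$, and let $X$ be a word of weight $w$. There are words $X_0,X_1$ with $\wt X_0+\wt X_1\le\frac12(w+\mass X)$ and
$$\frac{|\langle X_0(0)X_1(1)\rangle_\eta|}{s(X_0)s(X_1)}\ge4^{-w}\frac{|\eta(X)|}{s(X)} .$$
\end{lem}
\begin{proof}
For a letter $x=a[j]$ of $X$, consider the function $\zeta^{-1-\lfloor j/2\rfloor}(\zeta-1)^{-\lceil j/2\rceil}$. Write its Laurent expansions at $\infty$, $0$ and $1$ as
$$\sum_l c_l^\infty\zeta^{-l-1},\qquad\sum_l c_l^0\zeta^{-l-1},\qquad\sum_l c_l^1(\zeta-1)^{-l-1}.$$
Define
$$\tilde x=\sum_lc^\infty_la[l],\qquad\hat x=\sum_lc_l^0\,a[l]\otimes1+\sum_lc_l^1\,1\otimes a[l].$$
Abbreviate $\langle v(0)v'(1)\rangle$ to $\langle v\otimes v'\rangle$. By \eqref{ward} and the residue theorem, $\langle\tau\rangle_{\eta'\circ\tilde x}=\langle\hat x\tau\rangle_{\eta'}$ for all $\tau\in W\otimes W$ and all $\eta'$ in the graded dual of $W$. Also, $\tilde x$ is $x$ plus deeper letters. So if $X=x_1\cdots x_p$, then
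\begin{equation}\label{spread}
\eta(X)=\eta(\tilde x_1\cdots\tilde x_p\vac)=\langle\hat x_1\cdots\hat x_p(\vac\otimes\vac)\rangle_\eta .
\end{equation}

Only letters of depth at most $j/2$ occur in $\hat x$. Hence the tensor in \eqref{spread} has total weight at most $\frac12(w+\mass X)$.

Give $X_0\otimes X_1$ the size $2^{\wt X_0+\wt X_1}s(X_0)s(X_1)$, and use the corresponding $\ell^1$ quotient norm. Cauchy's estimate on circles of radius $\frac12$ gives $|c_l^0|,|c_l^1|\le2^{j-l}$. Put $d=\wt a$. There are at most $j+1$ creation terms in $\hat x$, and each multiplies the norm by at most $2^{j+d}\Lambda^d$. At most $2N$ annihilation terms act nontrivially, and each has an additional factor $\epsilon\le N^{-2}$. So $\hat x$ multiplies the norm by at most $(j+2)2^{j+d}\Lambda^d\le4^{j+d}\Lambda^d$. The tensor in \eqref{spread} therefore has norm at most $4^ws(X)$, and the lemma follows.
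\end{proof}

\section{Folding}

Let $0\neq\xi\in W_w^*$ and $B\ge w$. We call $\xi$ \emph{$B$-short} if there is a word $X^*$ of weight $w$ and mass at most $w/4$ such that
$$|\xi(X)|\le B^w|\xi(X^*)|\qquad\text{for all words }X .$$
The following proposition is the main step of the paper. The sets $I_i$ in its statement serve to tell the tensor factors apart.

\begin{prop}\label{fold}
Suppose that $\xi$ is $B$-short and satisfies \eqref{c2}. Let $I_1,\dots,I_n$ be distinct subsets of $\{1,\dots,r\}$, and put $m=\sum_i|I_i|$. Then
$$w\le Cm(r+\log B).$$
\end{prop}
\begin{proof}
Put $k=2^{32}-1$, $L=2kr$ and $\rho=kqm$. We may assume that $w\ge\max(L,\rho,160)$. Since $m\ge n-1$, we then have $w\ge n$. Take $N=w^4$, and use the plain gauge with $\Lambda=B^{4(A+\gamma+2)}$, which satisfies \eqref{Lambda}. All correlators are taken with respect to $\xi$.

\smallskip
\emph{Step 1: stretching.} A word $X$ of mass greater than $w/2$ is not extremal, because
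$$|\xi(X)|/s(X)<B^w\Lambda^{-w/2}|\xi(X^*)|\le|\xi(X^*)|/s(X^*).$$
Apply Lemma \ref{twopoint} to an extremal word. We obtain words $X_0,X_1$ of total weight at most $3w/4$ with $|\langle X_0(0)X_1(1)\rangle|\ge4^{-w}M$, where $M=\|\xi\|s(X_0)s(X_1)>0$. By homogeneity,
\begin{equation}\label{stretch}
|\langle X_0(0)X_1(k+1)\rangle|\ge(k+1)^{w/4}4^{-w}M=64^wM .
\end{equation}

\smallskip
\emph{Step 2: a chain of invariant links.} For $1\le p\le r$, put $J_p=\{i:p\in I_i\}$ and
$$E_p=\prod_{i\in J_p}e^i[0]\,\vac,\qquad F_p=\prod_{i\in J_p}f^i[0]\,\vac,\qquad x_p=\tfrac1{10}\exp(2\pi\sqrt{-1}\,p/r).$$
Write $\sigma E(t)$ for the group of insertions $\prod_p(\sigma E_p)(t+x_p)$, and similarly for $F$. Define
$$\Psi(t_1,\dots,t_k)=\sum_{\sigma_1,\dots,\sigma_k\in S_n}\Big\langle X_0(0)\,E(1)\prod_{j=1}^{k-1}\big[\sigma_jF(t_j)\,\sigma_jE(t_j+1)\big]\ \sigma_kF(t_k)\,(\sigma_kX_1)(t_k+1)\Big\rangle .$$
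Let $Z=t_k+1$ be the position of $X_1$. We call the insertions other than $X_0$ and $X_1$ \emph{labels}. Number them by $\alpha=1,\dots,L$. Their positions are $z_\alpha$, and their weights $h_\alpha$ add up to $\rho$. Put
$$\Delta=\prod_{\alpha<\alpha'}(z_\alpha-z_{\alpha'})^{h_\alpha+h_{\alpha'}},\qquad H=\Delta\Psi,\qquad D=L\rho\geq\deg\Delta .$$
We may also regard $H$ as a rational function of independent variables $z_\alpha$ and $Z$. It is singular only where some $z_\alpha$ equals $0$ or $Z$, or where $Z=0$.

Suppose that some of the $t_j$ are shifted by a common parameter $t$. For generic values of the remaining parameters, Lemma \ref{bounded} gives
\begin{equation}\label{Hgrowth}
H=O(|t|^D)\qquad(t\to\infty).
\end{equation}
This bounds the degree in $t$ of the numerator of $H$. So \eqref{Hgrowth} holds on every such line that is not contained in the singular locus just described.

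\smallskip
\emph{Step 3: the value at $t_j=j$.} At this point the only collisions are between $\sigma_{j-1}E_p$ and $\sigma_jF_p$ at $j+x_p$, where $\sigma_0=1$. The corresponding factor of $\Delta$ has exponent $q|J_p|$. By \eqref{ef}, the vector $(\sigma_jF_p)[-q|J_p|]\,\sigma_{j-1}E_p$ equals $\vac$ if $\sigma_jJ_p=\sigma_{j-1}J_p$, and it is zero otherwise. Since the $I_i$ are distinct, only the identity preserves every $J_p$. Thus only the term with all $\sigma_j=1$ survives, and
$$H(1,2,\dots,k)=\pm\Delta'\,\langle X_0(0)X_1(k+1)\rangle,$$
where $\Delta'$ is the product of the nonvanishing factors of $\Delta$.

Labels near different integers are at distance at least $0.8$, and $\prod_{p'\neq p}|x_p-x_{p'}|=r\,10^{1-r}$. Hence, for each label, the product of its nonzero distances to the other labels is at least $10^{-L}$. So $|\Delta'|\ge10^{-D}$, and \eqref{stretch} gives
\begin{equation}\label{lower}
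|H(1,2,\dots,k)|\ge10^{-D}64^wM .
\end{equation}

\smallskip
\emph{Step 4: folding the chain.} Keep $t_k=k$, and let $j<k$. As a function of $t_j$, all poles of $H$ lie within $0.6$ of $-\frac12$ or of $k+\frac12$. By \eqref{Hgrowth}, the function $H/(t_j+\frac12)^D$ is holomorphic outside the open unit discs about these two centers, including at infinity. The point $t_j=j$ lies in this region. By the maximum principle we can move $t_j$ to one of the two unit circles, while dividing $|H|$ by at most $(k+1)^D$. Do this for $j=1,\dots,k-1$ in turn.

Every label is now at a distance between $0.4$ and $1.6$ from one of the points $0$ and $Z=k+1$. Let $Z$ vary, moving rigidly with it the $t_j$ that lie on the second circle. The resulting function of $Z$ has no pole with $|Z|\ge2$, and it is $O(|Z|^D)$ by \eqref{Hgrowth}. One more use of the maximum principle brings $Z$ to the circle $|Z|=2$. We reach a configuration $t'$ with
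\begin{equation}\label{folded}
|H(1,2,\dots,k)|\le(k+1)^{kD}|H(t')| .
\end{equation}
In this configuration all labels lie in $|z|\le3.6$, at distance at least $0.4$ from both $0$ and $Z$.

\smallskip
\emph{Step 5: the folded value.} Labels may collide at $t'$, so we first separate them. Replace $z_\alpha$ by $z_\alpha+\alpha u$. Then $H$ is holomorphic for $|u|\le1/(10L)$, and collisions of labels occur for fewer than $L^2/2$ values of $u$. Choose a circle $|u|=u_0\le1/(10L)$ at distance at least $1/(20L^3)$ from all those values. By the maximum principle, $|H(t')|$ is at most the value of $|H|$ at some point of this circle.

At that point, apply Lemma \ref{correlator} with $R=4$. Use discs of radius $1/4$ about $0$ and $Z$, and discs of radius $1/(40L^3)$ about the labels. The hypotheses hold because $N=w^4$. There are $n!^k$ terms in $\Psi$, and $|\Delta|\le8^D$. Therefore
$$|H(t')|\le8^D\,n!^k\,4^w8^w(80L^3\Lambda)^\rho M .$$
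Combining this with \eqref{lower} and \eqref{folded}, we obtain
$$2^w\le\big(80(k+1)^k\big)^{L\rho}\,n!^k\,(80L^3\Lambda)^\rho .$$
Since $k$ is an absolute constant and $\log n!\le2m\log B$, taking logarithms proves the proposition.
\end{proof}

\begin{cor}\label{cor-fold}
If $\xi$ is $B$-short and satisfies \eqref{c2}, then
$$w\le Cn\log n\log (2B)\qquad\text{and}\qquad w\le Cn(n+\log B).$$
\end{cor}
\begin{proof}
We may assume that $B\ge w\ge n$. For the first bound take $r=\lceil\log_2n\rceil$, so that $m\le nr$. For the second take $r=n$ and $I_i=\{i\}$.
\end{proof}

It remains to prove shortness. Put $K=8\gamma$, and call a creation letter \emph{shallow} if its depth is less than $K$.

\begin{lem}\label{criterion}
Let $0\ne\xi\in W_w^*$ with $w\geq2$. Let $s$ be a gauge that takes the value $1$ on the empty word, with $\Lambda\ge4(w\Theta)^A$.

(i) Suppose that some rearrangement of a word $X$ of weight $w$ is congruent modulo $\ker\xi$ to a vector of norm at most $\frac12s(X)$. Then $X$ is not extremal.

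(ii) If an extremal word has at most $w/(8\gamma)$ shallow letters, then its mass is at most $w/4$, and $\xi$ is $\Theta\Lambda$-short.
\end{lem}
\begin{proof}
In (i), Lemma \ref{contract}(ii) gives $|\xi(X)|\le\frac34\|\xi\|s(X)$. In (ii), the shallow letters have total mass at most $w/8$. So do the other letters, since each contributes at least $8\gamma$ to the weight. Finally, $1\le s(X)\le(\Theta\Lambda)^w$ for every word $X$ of weight $w$.
\end{proof}

\section{The $C_2$-cofinite case}

\begin{lem}\label{nil}
Suppose that $V$ is $C_2$-cofinite. There is an integer $P\geq1$ such that, for every shallow letter $x$ of $V$, the word $x^P$ is a linear combination of words of smaller mass.
\end{lem}
\begin{proof}
Filter $V$ by the mass of words. By \eqref{comm} and \eqref{modes}, the associated graded space is a commutative associative algebra with derivation $T$; see \cite{Li,GN}. A vector of weight $h$ in $C_2(V)$ is a combination of words of mass less than $h$. For $a\in\cA$ and large $l$, we have $a[0]^l\vac\in C_2(V)$. Hence the symbol of $a$ is nilpotent. In characteristic zero the nilradical is stable under derivations, so the symbols of all $T^ja$ are nilpotent. There are only finitely many shallow letters.
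\end{proof}

\begin{thm}\label{thm-lisse}
Suppose that $V$ is $C_2$-cofinite, and let $n\ge2$.

(i) For every $G\subset S_n$, the algebra $R_{V(n)^G}$ vanishes in weights greater than $Cn\log^2n$.

(ii) For every $G\subset S_n$, we have $\beta(V(n)^G)\le Cn\log^2n$ and $\dim R_{V(n)^G}\le e^{Cn\log n}$.

(iii) $\beta(V(n)^{A_n})\ge C^{-1}n\log^2n$.
\end{thm}
\begin{proof}
Let $0\neq\xi\in W_w^*$ satisfy \eqref{c2}, with $w\ge2$. Use the plain gauge with $\Lambda=w^{A'}$, where $A'$ is a large constant.

Let $x$ be a shallow letter of $W$, and let $x^PX'$ be a word of weight $w$. Take the mode $[0]$ of the relation in Lemma \ref{nil} and apply it to $X'$. In the expansion \eqref{modes} of $(x^P\vac)[0]$, the only nonzero term without an annihilation letter is $x^P$. So $x^PX'$ is a combination of at most $w^C$ vectors, with coefficients at most $w^C$, each obtained by applying a normally ordered product of letters to $X'$. Each product either has smaller mass than $x^P$, or has the same mass and contains an annihilation letter. Lemma \ref{contract}(i) with $N=w$ gives
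$$\|x^PX'\|\le w^{C}\Lambda^{-1}s(x^PX'),$$
where $C$ is independent of $A'$. Choose $A'$ so that $w^C\Lambda^{-1}\le\frac12$ and $\Lambda\geq4w^A$.

By Lemma \ref{criterion}(i), an extremal word contains each shallow letter fewer than $P$ times. It therefore has at most $Cn$ shallow letters. By Lemma \ref{criterion}(ii), either $w\le Cn$ or $\xi$ is $w^{A'}$-short. In the latter case Corollary \ref{cor-fold} gives $w\le Cn\log n\log w$, and hence $w\le Cn\log^2n$. This proves (i). Part (ii) follows from (i) and Lemma \ref{growth}.

For (iii), write $W^{A_n}=U\oplus\bigwedge^nV$. The second summand is nonzero because $V$ is infinite dimensional. A generating set cannot lie in $U$, so $\beta(W^{A_n})$ is at least the lowest weight of $\bigwedge^nV$. Let $h\ge1$ be least with $\dim V_{\le h}>n/2$. That lowest weight is at least $nh/2$, and $h\ge C^{-1}\log^2n$ by Lemma \ref{growth}.
\end{proof}

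\section{The orbifold $V(n)^{S_n}$}

For general $V$, shortness must come from the relations among invariants. We first introduce the gauges used in this section and the next. Let $w\ge\max(n,K)$, and let $P\ge0$ be an integer. Put
$$\Gamma=2^P(2w)^{K+3},\qquad\Theta=2^P\Gamma^K,\qquad\Lambda=4(w\Theta)^A,\qquad\chi(\mu)=\sum_{l=1}^\mu\min(l,P).$$
If $\mu_x$ is the multiplicity of the letter $x$ in the word $X$, define
\begin{equation}\label{gauge}
s(X)=\Lambda^{\mass X}\prod_{x\text{ shallow}}\Gamma^{(K-\depth x)\mu_x}\,2^{\chi(\mu_x)} .
\end{equation}
This is a gauge of type $(\Lambda,\Theta)$, and it is a product over the tensor factors.

Let $a[j]$ be a shallow letter. Put $y=a[j]\vac$ and $\lambda=\Lambda^{\wt a}\Gamma^{K-j}$. Then $y[l]=\binom{j+l}{j}a[j+l]$. For $l\ne0$, this is zero, a multiple of a deeper letter, or a multiple of an annihilation letter. So Lemma \ref{contract}(i), with $N=w$, gives
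\begin{equation}\label{offdiag}
\|y[l]v\|\le(2w)^{-3}\lambda\|v\|\qquad(0<|l|\le w,\ \ \wt v+\wt y\le w).
\end{equation}

For $y_1,\dots,y_k\in V_+$, define an operator on $V$ by
$$\cT(y_1,\dots,y_k)=\sum y_1[l_1]\cdots y_k[l_k].$$
The sum runs over integer sequences with $l_1+\dots+l_i\ge0$ for all $i$, and $l_1+\dots+l_k=0$. For $k=0$ we take the identity. Thus $\cT$ is the corner entry of a product of Toeplitz matrices of modes. For a free boson, matrices of this kind occur in \cite{NS}.

The next lemma is a form of Newton's identities. It implies that the vectors $\tr v$ strongly generate $U$, which is a result of Abe \cite{A}. A related description of $U_+/C_1(U)$ is given in \cite{GS}.

\begin{lem}\label{newton}
Let $\xi\in W_w^*$ be $S_n$-invariant and satisfy \eqref{c2} and \eqref{c1}, with $w>0$. Put $\phi(v)=\xi(v^1)$. For $v,y\in V_+$, we have
$$\phi\big(\cT(\underbrace{y,\dots,y}_k)v\big)=\begin{cases}(-1)^k\binom{n-1}{k}\,\xi(v\otimes y^{\otimes k}\otimes\vac^{\otimes(n-1-k)})&\text{if }k<n,\\[2pt]0&\text{if }k\ge n.\end{cases}$$
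\end{lem}
\begin{proof}
Let $V'$ be the graded dual of $V$. For $\eta\in V'[z]$, let $T_y\eta$ be the part of $\eta(z)\circ Y(y,z)$ with nonnegative powers of $z$. In terms of coefficients, $(T_y\eta)_i=\sum_{j\ge0}\eta_j\circ y[i-j]$. The operator $T_y$ lowers the sum of the weight and the degree in $z$, so it is locally nilpotent. It kills the functional $\varepsilon$ dual to $\vac$.

Put $g=\vac+y$, and define $\eta\in V'[z]$ by $\eta(z)(v)=\xi\big(v\otimes(e^{zT}g)^{\otimes(n-1)}\big)$. For every $v\in V$,
$$\eta(z)\big(Y(g,z)v\big)=\xi\big(Y(g^{\otimes n},z)v^1\big).$$
Now $g^{\otimes n}\in\vac+U_+$. By \eqref{c2} and \eqref{c1}, the polynomial part of the right side is $\phi(v)$ for $v\in V_+$, and it is $\xi(g^{\otimes n})$ for $v=\vac$. That is, $(1+T_y)\eta=\phi+\xi(g^{\otimes n})\varepsilon$. Hence
$$\eta=\sum_{k\ge0}(-T_y)^k\phi+\xi(g^{\otimes n})\varepsilon .$$
Set $z=0$, evaluate on $v\in V_+$, and compare the terms of degree $k$ in $y$. Since $(T_y^k\phi)_0=\phi\circ\cT(y,\dots,y)$, the lemma follows.
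\end{proof}

\begin{lem}\label{symshort}
If $\xi\neq0$ is as in Lemma \ref{newton}, then either $w\le Cn$ or $\xi$ is $w^C$-short.
\end{lem}
\begin{proof}
Assume that $w\ge\max(n,K)$. By Lemma \ref{newton}, $\phi\neq0$. Use the gauge \eqref{gauge} on $V$ with $P=0$, so that $\Theta\Lambda\le w^C$.

Let $x$ be a shallow letter, and let $x^nX'$ be a word of weight $w$ with $X'$ nonempty. Put $y=x\vac$. By Lemma \ref{newton}, $\phi$ kills $\cT(y,\dots,y)X'$, where $y$ occurs $n$ times. The term with all $l_i=0$ is $x^nX'$. In every term, the condition on partial sums ensures that $y[l_i]$ acts on a vector of weight at most $w-\wt y$, and nonzero terms have $|l_i|\le w$. By \eqref{offdiag}, the remaining terms have total norm at most
$$\big((1+(2w)^{-2})^n-1\big)\lambda^ns(X')\le\tfrac12s(x^nX').$$
By Lemma \ref{criterion}(i), an extremal word $X^*$ for $\phi$ contains each shallow letter at most $n$ times. Unless $w\le Cn$, its mass is therefore at most $w/4$. Also $\|\phi\|\le|\phi(X^*)|$.

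Now let $X$ be any word of weight $w$ in $W$. Up to a permutation of the factors, $X=v\otimes y_1\otimes\dots\otimes y_k\otimes\vac\otimes\dots\otimes\vac$, where $v$ and the $y_i$ are nonempty words. Polarizing Lemma \ref{newton} gives
$$|\xi(X)|\le\max_{\sigma\in S_k}\big|\phi\big(\cT(y_{\sigma(1)},\dots,y_{\sigma(k)})v\big)\big| .$$
Expand the modes of the $y_i$ by \eqref{modes}. Again each mode of $y_i$ acts on a vector of weight at most $w-\wt y_i$. So in the nonzero terms all depths lie in $[-w,w]$, and Lemma \ref{contract}(i) applies to every annihilation letter. There are at most $(2w+1)^w$ such terms. Their coefficients are at most $(2w)^w$, and their norms are at most $(\Theta\Lambda)^w$. Hence $|\xi(X)|\le w^{Cw}|\phi(X^*)|$. Placing $X^*$ in the first tensor factor shows that $\xi$ is $w^C$-short.
\end{proof}

\begin{thm}\label{thm-sym}
For every $n\ge2$,
$$C^{-1}n\le\beta(V(n)^{S_n})\le Cn\log^2n .$$
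A minimal strong generating set of $V(n)^{S_n}$ has at most $e^{C\sqrt n\log n}$ elements.
\end{thm}
\begin{proof}
Suppose that $U$ needs a generator of weight $w\geq2$. Lemma \ref{symshort} and Corollary \ref{cor-fold} give $w\le Cn\log n\log w$. Hence $w\le Cn\log^2n$.

Put $b=\beta(U)$. In Lemma \ref{newton}, $\xi$ is determined by $\phi$, so the vectors $\tr v$ span $U_+/C_1(U)$. Those with $1\le\wt v\le b$ therefore strongly generate $U$. Lemma \ref{growth} now bounds the number of generators.

For the lower bound, suppose that $b<h\le n$, and put $\mathfrak L=V_1\oplus\dots\oplus V_{h-1}\oplus TV_{h-1}$. Then $U_h$ is spanned by the vectors $(\tr v_1)[0]\cdots(\tr v_p)[0]\vac$ with homogeneous $v_i\in\mathfrak L$. By \eqref{comm}, the commutator of two such factors has the form $(\tr v)[0]$ with $v\in TV$. So ordered products suffice, and $\dim U_h\le\dim \mathrm{Sym}(\mathfrak L)_h$. On the other hand, $U_h\cong \mathrm{Sym}(V_+)_h$ because $h\le n$. It follows that $V_h=TV_{h-1}$.

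Thus, if $b<n$, we have $\dim V_{\le n}\le n\dim V_{\le b}$. Lemma \ref{growth} gives $2^{\lfloor\sqrt{n/q}\rfloor}\le ne^{C\sqrt b}$. Since $b\geq1$, this implies $b\ge C^{-1}n$.
\end{proof}

\section{Arbitrary permutation groups}

Here $\xi$ need not be symmetric. The next lemma adapts G\"obel's rewriting step \cite{G}, which factors an elementary symmetric function out of a monomial whose exponents have a gap. We choose the gap so that few exponents lie near it.

\begin{lem}\label{allshort}
If $0\ne\xi\in W_w^*$ satisfies \eqref{c1}, then either $w\le Cn^2$ or $\xi$ is $(2^nw)^C$-short.
\end{lem}
\begin{proof}
Assume that $w\ge\max(n,K)$, and use the gauge \eqref{gauge} with $P=100n$. Then $\Theta\Lambda\le(2^nw)^C$. By Lemma \ref{criterion}(ii), it suffices to show that an extremal word contains each shallow letter at most $P$ times.

Let $X$ be a word of weight $w$. Fix $a\in\cA$ and $0\le j<K$, and let $\mu_i$ be the multiplicity of $a^i[j]$ in $X$. Suppose that some $\mu_i$ exceeds $P$. Averaging over $b\in\{1,\dots,P\}$, we find $b$ with
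$$\sum_i2^{-|\min(\mu_i,P)-b|}\le3n/P=0.03 .$$
In particular $b\ne\min(\mu_i,P)$ for all $i$, and $b<P$. The set $I=\{i:\mu_i>b\}$ is nonempty. Rearrange $X$ as $\prod_{i\in I}a^i[j]\,X'$. The word $X'$ is nonempty.

Put $c_i=\min(\mu_i,P)$ for $i\in I$, and $c_i=\mu_i+1$ for $i\notin I$. Adding $a^i[j]$ to $X'$ multiplies $s$ by $\lambda2^{c_i}$. Moreover, $c_i>b$ on $I$ and $c_i\le b$ off $I$, and $\sum_i2^{-|c_i-b|}\le0.06$.

Let $y=a[j]\vac$, and let $u\in U_+$ be the elementary symmetric function of degree $|I|$ in $y^1,\dots,y^n$. By \eqref{c1}, $\xi$ kills
$$u[0]X'=\sum_{|J|=|I|}\ \sum_{\sum_{i\in J}l_i=0}\ \prod_{i\in J}y^i[l_i]\,X' .$$
The term with $J=I$ and all $l_i=0$ is our rearrangement of $X$. For $|J|=|I|$ we have
$$\prod_{i\in J}2^{c_i}\Big/\prod_{i\in I}2^{c_i}=\prod_{i\in (I\setminus J)\cup(J\setminus I)}2^{-|c_i-b|}.$$
Apply \eqref{offdiag} in each tensor factor. The total norm of the remaining terms, divided by $s(X)$, is at most
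$$(1+(2w)^{-2})^n\prod_i\big(1+2^{-|c_i-b|}\big)-1\le\tfrac12 .$$
By Lemma \ref{criterion}(i), $X$ is not extremal.
\end{proof}

\begin{thm}\label{thm-all}
Let $n\ge2$.

(i) For every $G\subset S_n$, we have $\beta(V(n)^G)\le Cn^2$.

(ii) If $V$ is not $C_2$-cofinite, then $\beta(V(n)^{A_n})\ge\binom n2$.
\end{thm}
\begin{proof}
Suppose that $W^G$ needs a generator of weight $w$. Lemma \ref{allshort} and the second bound of Corollary \ref{cor-fold} give $w\le Cn(n+\log w)$. Hence $w\le Cn^2$, which is (i).

In (ii), $R_V$ is a finitely generated, connected graded, commutative algebra of infinite dimension. So some point of its spectrum differs from the origin. The orbit of that point under the grading gives a graded homomorphism $R_V\to\CC[t]$ whose image $Q$ is infinite dimensional.

The induced surjection $W\to Q^{\otimes n}\subset\CC[t_1,\dots,t_n]$ is $S_n$-equivariant. It kills $C_2(W)$ and sends $u[0]v$ to the product of the images of $u$ and $v$. Strong generators of $W^{A_n}$ therefore map to algebra generators of $(Q^{\otimes n})^{A_n}$. This algebra contains a nonzero alternating polynomial. But every $A_n$-invariant polynomial of degree less than $\binom n2$ is symmetric. Hence some generator has weight at least $\binom n2$.
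\end{proof}

\section{Future work}

\begin{rem}
\begin{enumerate}
\item We expect the factor $\log^2n$ in Theorem \ref{thm-sym} to be removable for every $V$, but we have not proved this. Corollary \ref{cor-fold} makes no use of the symmetry of $\xi$. By Theorem \ref{thm-lisse}(iii), an argument that also applies to $A_n$ cannot give a linear bound.

\item The constants in our upper bounds are effective but very large, mainly because of the choice of $k$ in Proposition \ref{fold}. It would be useful to have constants small enough to guide computations like those of \cite{MPS,MPSb}.

\item Some hypothesis such as (H2) is needed. For the commutative vertex algebra $\CC[x,Tx,T^2x,\dots]$, the vectors $\tr(x\,T^{2j}x)$, $j\geq0$, are linearly independent modulo $C_1(U)$ already for $n=2$.
\end{enumerate}
\end{rem}

\end{document}
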